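# Quasiaffine orbits of invariant subspaces for operators of class $C_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouâtre described the quasiaffine orbit of an invariant subspace of a uniform Jordan operator in terms of the associated restriction and compression. We determine all operators of class $C_0$ on a separable Hilbert space for which his description is valid. If $T$ is only quasisimilar to $S(\theta)\oplus S(\theta)\oplus\cdots$, the description can fail; it holds exactly when $u(T)$ factors through this model for some $u$ coprime to $\theta$. A general operator satisfies it exactly when it splits, along coprime factors of its minimal function, into parts of that kind and parts of finite multiplicity from an explicit list.

## 1. Introduction

Let $M_1$ and $M_2$ be closed invariant subspaces for Hilbert space operators $T_1$ and $T_2$. One writes $M_1\prec M_2$, and says that $M_2$ belongs to the *quasiaffine orbit* of $M_1$, if some injective operator $X$ with dense range satisfies $XT_1=T_2X$ and $\overline{XM_1}=M_2$. Bercovici [2, Problem 5.2] asked for a description of these orbits for operators of class $C_0$. When $T_1=T_2=T$ is of that class, the relation $M_1\prec M_2$ forces

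$$T|M_1\sim T|M_2\qquad\text{and}\qquad T_{M_2^\perp}\prec^i T_{M_1^\perp}.\tag{1.1}$$

Here $T_{M^\perp}$ is the compression to $M^\perp$, the symbol $\sim$ denotes quasisimilarity, and $\prec^i$ denotes the existence of an injective intertwining operator. We say that $T$ has *property* (O) if, conversely, (1.1) always implies $M_1\prec M_2$.

Several classes of operators are known to have this property. The work of Bercovici and Tannenbaum [5] covers finite direct sums of copies of a Jordan block $S(\theta)$. Clouâtre [7] treated all operators of multiplicity two, while Li and Müller [10] showed that the restriction and compression no longer suffice in multiplicity three. For the uniform Jordan operator $J_\theta=S(\theta)\oplus S(\theta)\oplus\cdots$, Bercovici and Smotzer [4] classified invariant subspaces up to quasisimilarity, and the main theorem of Clouâtre [6] says that $J_\theta$ has (O). He extended this to operators $T\sim J_\theta$ under an additional hypothesis: there are intertwining quasiaffinities $X,Y$ such that $YX$ preserves every invariant subspace of $T$ [6, Theorem 4.2]. That paper leaves open whether any hypothesis is needed.

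We characterize property (O) in the whole class $C_0$ on separable spaces. Section 2 contains background, and Section 3 proves a uniform boundedness principle for operator-valued functions. In Section 4 we show that an operator $T\sim J_\theta$ need not have (O), and that it does if and only if $u(T)$ factors through $J_\theta$ for some $u$ coprime to $\theta$ (Theorem 4.4). The sufficiency uses the main theorem of [6]. Section 5 establishes (O) for nonuniform families of arbitrary finite multiplicity. Section 6 proves our main result, Theorem 6.3: coprime combinations of these examples are the only operators with (O). We do not describe the orbits for the remaining operators, for which further invariants are required.

## 2. Background and preliminaries

All Hilbert spaces are separable. We refer to [1] for the class $C_0$, its functional calculus, and the minimal function $m_T$. We write $uh$ for $u(T)h$, and $u\wedge v$ for the greatest common inner divisor. A *homomorphism* is a bounded intertwining operator; vector-valued Hardy spaces carry the shift. A *quasiaffinity* is an injective homomorphism with dense range.

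We view $T_{M^\perp}$ as acting on $\mathcal H/M$, and $S(\theta)$ as multiplication by $z$ on $H(\theta)=H^2/\theta H^2$. The invariant subspaces of $S(\theta)$ are the spaces $\phi H(\theta)=\ker(\theta/\phi)(S(\theta))$, where $\phi$ is an inner divisor of $\theta$. Its commutant consists of the operators $w(S(\theta))$, $w\in H^\infty$. Its adjoint is unitarily equivalent to $S(\theta^\sim)$, where $\theta^\sim(z)=\overline{\theta(\bar z)}$. A superscript $(n)$ denotes a direct sum of $n$ copies.

**Theorem 2.1** ([1, Proposition II.4.9, Section III.5, Theorem VII.1.9]). *Let $T,T'$ be of class $C_0$.*

1. *The operator $u(T)$ is injective if and only if $u\wedge m_T\equiv1$, and it is then a quasiaffinity.*
2. *$T$ is quasisimilar to a unique Jordan operator $\bigoplus_{n\ge0}S(\theta_n)$, with $\theta_{n+1}\mid\theta_n$, called its Jordan model. Here $\theta_n$ is the greatest common divisor of the inner functions $\phi$ such that $T|\overline{\phi\mathcal H}$ has multiplicity at most $n$.*
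3. *One quasiaffinity between $T$ and $T'$ implies $T\sim T'$. The relation $T\prec^iT'$ is equivalent to $T^*\prec^iT'^*$, and to $\theta_n\mid\theta_n'$ for all $n$.*
4. *Every injective operator commuting with $T$ has dense range if and only if $\bigwedge_n\theta_n\equiv1$. This is called property* (P).

Thus restrictions and compressions of $T$ inject in $T$. If $u\wedge m_T\equiv1$, then $\overline{uM}=M$ and $u$ acts injectively on $\mathcal H/M$, for every invariant $M$. Parts 2 and 3 also give

$$S(\beta)\oplus T\sim T\quad\text{whenever $\beta$ divides every $\theta_n$.}\tag{2.1}$$

A vector is *maximal* if the restriction to its cyclic subspace has minimal function $m_T$.

**Theorem 2.2** ([1, Theorems II.3.7 and III.1.14]). *If $A$ is a bounded operator from a Banach space into $\mathcal H$ whose range is cyclic for $T\in C_0$, then the vectors $k$ for which $Ak$ is maximal form a dense $G_\delta$. In particular, let $(f_j)$ be a finite or infinite bounded sequence in $H^\infty$, and let $\theta$ be inner with $\theta\wedge\bigwedge_jf_j\equiv1$. Then $(\sum_jt_jf_j)\wedge\theta\equiv1$ for a dense $G_\delta$ of $t\in\ell^1$.*

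**Theorem 2.3** ([3, Proposition 2]). *Let $X$ be a quasiaffinity between operators $T,T'$ of finite multiplicity annihilated by an inner function $\theta$. There are a homomorphism $X'$ and $u\in H^\infty$, with $u\wedge\theta\equiv1$, such that $X'X=u(T)$ and $XX'=u(T')$.*

The cited statement has $T=T'$ and $\theta=m_T$. For the version above, compose $X$ with a quasiaffinity in the opposite direction, and add a suitable scalar multiple of $m_T$ to $u$.

**Theorem 2.4.**

1. (Leech [9].) *If $A,C$ are homomorphisms between vector-valued $H^2$ spaces and $\operatorname{ran}C\subset\operatorname{ran}A$, then $C=AB$ for a homomorphism $B$.*
2. (Wolff's ideal theorem; see [14, Theorem 0.1].) *Let $F$ be an analytic row function on $\mathbb D$, finite or infinite, with $\|F\|_\infty\le1$. If $w\in H^\infty$ and $|w(z)|\le\|F(z)\|$ on $\mathbb D$, then $w^3=Fa$ for a bounded analytic column $a$.*

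**Theorem 2.5** (Clouâtre [6, Proposition 2.8 and Theorem 3.4]). *For operators of class $C_0$, the relation $M_1\prec M_2$ implies $T_1|M_1\sim T_2|M_2$ and $(T_2)_{M_2^\perp}\prec^i(T_1)_{M_1^\perp}$. The operator $J_\theta$ has property* (O).

Every $T\in C_0$ is a quotient of a shift: there is a surjective homomorphism $\pi:H^2(\mathcal E)\to\mathcal H$, and we may take $\dim\mathcal E=\infty$. Any vector-valued $H^1$ function becomes bounded after multiplication by a suitable bounded outer function. Hence, if $\theta(T)=0$ and $y\in\mathcal H$, there is a homomorphism

$$Y:H(\theta)\to\mathcal H\quad\text{with } Y1=oy \text{ for some outer } o\in H^\infty.\tag{2.2}$$

Its range is dense in the cyclic subspace generated by $y$.

**Lemma 2.6.** *Let $X$ be a quasiaffinity from $T$ to $T'$, let $N$ be invariant for $T$, and put $M=\overline{XN}$. If $T|N$ has* (P), *then $X^{-1}M=N$, $T|N\sim T'|M$ and $T_{N^\perp}\sim T'_{M^\perp}$.*

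*Proof.* Put $N_1=X^{-1}M$. Both $T|N$ and $T|N_1$ are quasisimilar to $T'|M$. Thus $T|N_1$ has (P) and commutes with an injective operator whose range lies in $N$. Hence $N_1=N$, and $X$ induces a quasiaffinity of the quotients. ∎

Suppose that $m_T=\prod_k\alpha_k$ is a finite or infinite product of pairwise coprime inner functions. Put $\alpha_k'=m_T/\alpha_k$ and $\mathcal H_k=\ker\alpha_k(T)$. We call the operators $T_k=T|\mathcal H_k$ the *parts* of $T$.

**Lemma 2.7.** *The Jordan model of $T_k$ is $\bigoplus_nS(\theta_n\wedge\alpha_k)$. The operator $T$ has* (O) *if and only if every $T_k$ does.*

*Proof.* The function $\alpha_k'$ maps $\mathcal H$ into $\mathcal H_k$, acts as a quasiaffinity on $\mathcal H_k$, and annihilates the other $\mathcal H_j$. So $\mathcal H_k=\overline{\alpha_k'\mathcal H}$. Since $\bigwedge_k\alpha_k'\equiv1$, the spaces $\mathcal H_k$ span $\mathcal H$. These remarks apply to every operator annihilated by $m_T$. In particular, quasiaffinities restrict to quasiaffinities of parts. This gives the first assertion, and shows that $\sim$ and $\prec^i$ can be tested part by part.

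For invariant $M$, put $M^k=M\cap\mathcal H_k$. The natural map $\mathcal H_k/M^k\to(\mathcal H/M)_k$ is a quasiaffinity. Therefore $M_1,M_2$ satisfy (1.1) exactly when all the pairs $M_1^k,M_2^k$ do. If $T$ has (O), we obtain (O) for $T_k$ by considering subspaces of $\mathcal H_k$ and restricting the resulting quasiaffinity.

Conversely, suppose that $X_k$ implements $M_1^k\prec M_2^k$. Let $X=\sum_k\varepsilon_kX_k\alpha_k'(T)$, with $\varepsilon_k>0$ small enough for norm convergence. On $\mathcal H_k$ this is a quasiaffinity mapping $M_1^k$ densely into $M_2^k$. Thus $X$ has dense range and $\overline{XM_1}=M_2$. All parts of $\ker X$ vanish, so $X$ is injective. ∎

## 3. Scalar multiples of operator-valued functions

In this section $\theta$ is a singular inner function and $A:H^2(\mathcal F)\to H^2(\mathcal E)$ is a homomorphism, regarded as a bounded analytic function. We assume:

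- **(a)** $AB_0=\theta I$ for some homomorphism $B_0$;
- **(b)** for each $f\in H^2(\mathcal E)$ there is $u\in H^\infty$ with $u\wedge\theta\equiv1$ and $uf\in AH^2(\mathcal F)$.

Our goal is to choose $u$ independently of $f$.

**Lemma 3.1.** *For each $\varepsilon>0$ there is $C>0$ with the following property. If $f\in H^1(\mathcal E)$ and $\|f\|_1\le2$, then $vf=Ag$ for some $v\in H^\infty$ and $g\in H^\infty(\mathcal F)$ satisfying*

$$\|v\|_\infty\le1,\qquad |v(0)|\ge e^{-\varepsilon},\qquad\|g\|_\infty\le C.$$

*Proof.* For $f\in H^1(\mathcal E)$, consider the ideal $\{p\in H^\infty:pf\in AH^\infty(\mathcal F)\}$. It contains outer multiples of $\theta$ and of a function coprime to $\theta$. By Beurling's theorem it contains functions $p_j\to1$ in $H^2$. Multiply $p_j$ by the outer function of modulus $1/\max(1,|p_j|)$. Since $\int\log^+|p_j|\to0$, we obtain elements $v_j$ of the ideal with $\|v_j\|_\infty\le1$ and $|v_j(0)|\to1$.

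Consequently $H^1(\mathcal E)$ is the union of the sets $E_n$ of those $f$ for which $vf=Ag$ has a solution with $\|v\|_\infty\le1$, $|v(0)|\ge e^{-\varepsilon/2}$ and $\|g\|_\infty\le n$. These sets are closed, as one sees by taking pointwise weak limits of solutions. By Baire's theorem, some $E_n$ contains a closed ball with center $f_0$ and radius $2r$. If $\|f\|_1\le2$, choose solutions $v_0f_0=Ag_0$ and $v_1(f_0+rf)=Ag_1$. Then $v_0v_1f=A(v_0g_1-v_1g_0)/r$, and $C=2n/r$ works. ∎

Let $f$ belong to the unit ball of $H^\infty(\mathcal E)$. By the Beurling–Lax–Halmos theorem,

$$\{(p,g)\in H^2\oplus H^2(\mathcal F):pf=Ag\}=\begin{pmatrix}F_f\\G_f\end{pmatrix}H^2(\mathcal G_f)$$

for an inner function whose first row is $F_f$. Since this function is isometric on the circle, bounded solutions of $pf=Ag$ satisfy

$$|p(z)|\le(\|p\|_\infty+\|g\|_\infty)\,\|F_f(z)\|,\qquad z\in\mathbb D.\tag{3.1}$$

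Put $m(z)=\inf_f\|F_f(z)\|$. The solutions $(\theta,B_0f)$ show that $m(z)>0$. We construct an analytic minorant of $m$ by the method of weighted Fekete points.

**Lemma 3.2.** *For $0<\varepsilon<1/8$ there are $\kappa>0$ and $w\in H^\infty$ such that $\|w\|_\infty\le1$, $|w(0)|^2\ge1-8\varepsilon$, and $\kappa|w|^2\le m$ on $\mathbb D$.*

*Proof.* Take $C$ from Lemma 3.1, and set

$$\delta=\tfrac14(e^{-\varepsilon}-e^{-2\varepsilon}),\qquad\kappa=\frac{\delta^2}{2(4+C)}.$$

For a finite set $Z\subset\mathbb D$, let $B_Z$ be the Blaschke product with simple zeros at $Z$, and let $s(Z)=\sum_{z\in Z}(1-|z|^2)$. Then $1-s(Z)\le|B_Z(0)|^2\le e^{-s(Z)}$.

Fix a finite set $\Lambda\subset\mathbb D$. Choose $Z\subset\Lambda$, possibly empty, maximizing

$$\prod_{\{z,z'\}\subset Z}\left|\frac{z-z'}{1-\bar zz'}\right|^2\ \prod_{z\in Z}\frac{\kappa}{m(z)},$$

where the first product runs over unordered pairs of distinct points. Adding or removing one point gives

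$$\kappa|B_Z(z)|^2\le m(z)\quad(z\in\Lambda),\qquad m(z)\le\kappa|B_{Z\setminus\{z\}}(z)|^2\quad(z\in Z).\tag{3.2}$$

We claim that every $Z'\subset Z$ with $s(Z')\le2$ satisfies $s(Z')\le8\varepsilon$. For $z\in Z'$, choose $f_z$ in the unit ball of $H^\infty(\mathcal E)$ with $\|F_{f_z}(z)\|\le2m(z)$, and put

$$k_z(\zeta)=\left(\frac{1-|z|^2}{1-\bar z\zeta}\right)^2.$$

Then $k_z(z)=1$, $\|k_z\|_\infty\le4$ and $\|k_z\|_1=1-|z|^2$. For each choice of signs $\omega\in\{\pm1\}^{Z'}$, Lemma 3.1 applies to $\sum_z\omega_zk_zf_z$ and provides a solution $v_\omega,g_\omega$. If $\omega'$ differs from $\omega$ only at $z$, then

$$v_\omega v_{\omega'}k_zf_z=\tfrac12\omega_zA(v_{\omega'}g_\omega-v_\omega g_{\omega'}).$$

By (3.1) and (3.2),

$$|v_\omega(z)v_{\omega'}(z)|\le2(4+C)m(z)\le\delta^2|B_{Z\setminus\{z\}}(z)|^2.$$

So for each $z$, at least half of the sign choices satisfy $|v_\omega(z)|\le\delta|B_{Z\setminus\{z\}}(z)|$. By averaging, there is one function $v=v_\omega$ satisfying this inequality on a set $W\subset Z'$ with $s(W)\ge s(Z')/2$. The function

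$$r=\sum_{z\in W}\frac{v(z)}{B_{W\setminus\{z\}}(z)}\,B_{W\setminus\{z\}}\,k_z$$

agrees with $v$ on $W$. Since $|B_{W\setminus\{z\}}|\ge|B_{Z\setminus\{z\}}|$, it satisfies $\|r\|_1\le2\delta$. Hence $v=r+B_Wq$ with $\|q\|_1\le1+2\delta$, and

$$e^{-\varepsilon}\le|v(0)|\le4\delta+|B_W(0)|\le4\delta+e^{-s(Z')/4}.$$

The claim follows from the choice of $\delta$.

Each point contributes at most $1$ to $s$, and $8\varepsilon<1$. Adding the points of $Z$ one at a time therefore gives $s(Z)\le8\varepsilon$, so $|B_Z(0)|^2\ge1-8\varepsilon$. Now let $\Lambda$ increase to a countable dense set, and let $w$ be a locally uniform limit of a subsequence of the products $B_Z$. For every $f$, the inequality $\kappa|w|^2\le\|F_f\|$ holds on the dense set by (3.2), and hence everywhere by continuity. ∎

**Theorem 3.3.** *Under assumptions* (a) *and* (b), *there are a homomorphism $B$ and $u\in H^\infty$ such that $AB=uI$ and $u\wedge\theta\equiv1$.*

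*Proof.* Let $w$ be as in Lemma 3.2, and let $\|f\|_\infty\le1$. Wolff's theorem gives a bounded column $a$ with $F_fa=\kappa^3w^6$. Thus $\kappa^3w^6f=AG_fa$. Every element of $H^2(\mathcal E)$ is a scalar $H^2$ function times such an $f$, so $w^6H^2(\mathcal E)\subset AH^2(\mathcal F)$.

Let $\varepsilon\to0$ and apply Leech's theorem. We obtain $AB_j=w_j^6I$, where $\|w_j\|_\infty\le1$ and $|w_j(0)|\to1$. The functions $w_j^6$ have no nonconstant common inner divisor. Theorem 2.2, applied to $w_j^6/(1+\|B_j\|)$, finishes the proof. ∎

## 4. Uniform Jordan models

Fix a nonconstant inner function $\theta$. We say that an operator $T$ annihilated by $\theta$ has *property* (F) if there are homomorphisms $X_0:\mathcal H\to H(\theta)^{(\infty)}$ and $Y_0:H(\theta)^{(\infty)}\to\mathcal H$ such that

$$Y_0X_0=u(T),\qquad u\wedge\theta\equiv1.$$

We do not require $X_0,Y_0$ to be quasiaffinities. The property passes to $T^*$, with $\theta^\sim$ in place of $\theta$. For an inner factorization $\theta=\phi\psi$ we have $\ker\phi(J_\theta)=\operatorname{ran}\psi(J_\theta)$, so (F) implies

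$$u\ker\phi(T)\subset\psi\mathcal H.\tag{4.1}$$

A *splitting* of an invariant subspace $M$ is a triple $(X,Y,G)$ consisting of homomorphisms $X:\mathcal H\to H(\theta)$ and $Y:H(\theta)\to\mathcal H$ and an invariant subspace $G\subset H(\theta)$, such that

$$XM\subset G,\qquad YG\subset M,\qquad XY=w(S(\theta))\ \text{ with }\ w\wedge\theta\equiv1.$$

The next two results adapt the splitting technique used to construct Jordan models [1]. For $T=J_\theta$ they lead to canonical subspaces like those of [4].

**Lemma 4.1.** *Suppose that $m_T\equiv\theta$ and that $T$ has* (F). *Let $M$ be invariant, $x\in M$, $h\in\mathcal H$ and $\varepsilon>0$. There is a splitting with $\operatorname{dist}(x,YG)<\varepsilon$ and $\operatorname{dist}(h,\operatorname{ran}X^*)<\varepsilon$. There is also a splitting with $\operatorname{dist}(h,\operatorname{ran}Y)<\varepsilon$.*

*Proof.* Put $\phi=m_{T|M}$, $\psi=\theta/\phi$ and $G=\psi H(\theta)$. Choose $x'\in M$, maximal for $T|M$, with $\|x-x'\|<\varepsilon$. By (4.1), $ux'=\psi y_0$ for some $y_0$.

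An inner function annihilating $\ker\psi(T)\supset\phi\mathcal H$ has the form $\psi\omega$. If it also annihilates $y_0$, then $\omega ux'=0$, so $\phi\mid\omega$. Thus $y_0$ and $\ker\psi(T)$ generate a subspace with minimal function $\theta$. Theorem 2.2 gives a maximal vector $y=ty_0+y_1$ with $t\ne0$ and $\psi y_1=0$.

Let $Y$ be associated with $y$ as in (2.2). It is injective because $y$ is maximal. Since $\psi y=tux'$, the space $\overline{YG}$ is the cyclic subspace generated by $x'$. In particular $YG\subset M$ and $\operatorname{dist}(x,YG)<\varepsilon$.

The operator $Y^*$ has dense range, so there is $h'$ with $\|h-h'\|<\varepsilon$ such that $Y^*h'$ is maximal, hence cyclic, for $S(\theta)^*$. By (2.2) for $T^*$, there is a homomorphism $X:\mathcal H\to H(\theta)$ such that $\operatorname{ran}X^*$ is dense in the $T^*$-cyclic subspace of $h'$. Then $Y^*X^*$ has dense range. So $XY$ is injective and equals $w(S(\theta))$ with $w\wedge\theta\equiv1$. Finally, $XM\subset\ker\phi(S(\theta))=G$.

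For the last assertion, apply the first to $T^*$ and $M^\perp$. If $(X',Y',G')$ is the resulting splitting, take $(Y'^*,X'^*,G'^\perp)$. ∎

**Proposition 4.2.** *Suppose that $T\sim J_\theta$ has* (F). *For every invariant subspace $M$ of $T$, there is an invariant subspace $E$ of $J_\theta$ with $M\prec E$ and $E\prec M$.*

*Proof.* We construct splittings $(X_j,Y_j,G_j)$ of $M$ with $X_iY_j=0$ for $i\ne j$. Suppose that the first $n\ge0$ have been chosen, with $X_jY_j=w_j(S(\theta))$. Put

$$w=\prod_{j\le n}w_j,\qquad\mathcal L=\bigcap_{j\le n}\ker X_j,\qquad Q=w(T)-\sum_{j\le n}(w/w_j)(T)\,Y_jX_j.$$

Then $Q\mathcal H\subset\mathcal L$, $QM\subset M\cap\mathcal L$, $QY_j=0$, and $Q=w(T)$ on $\mathcal L$. The map $(f_1,\dots,f_n,h)\mapsto\sum Y_jf_j+h$ is a quasiaffinity from $S(\theta)^{(n)}\oplus(T|\mathcal L)$ to $T$. Uniqueness of Jordan models gives $T|\mathcal L\sim J_\theta$. Moreover $T|\mathcal L$ has (F), since $(wu)(T|\mathcal L)=QY_0X_0|\mathcal L$. Thus Lemma 4.1 applies in $\mathcal L$. Any splitting $(X,Y,G)$ of $M\cap\mathcal L$ gives an admissible next splitting $(XQ,Y,G)$ of $M$.

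Given $h\in\mathcal H$, approximate it by $wh_1$. This vector differs from $Qh_1\in\mathcal L$ by an element of $\sum_{j\le n}\operatorname{ran}Y_j$. By Lemma 4.1, we can therefore make $h$ as close as we wish to $\sum_{j\le n+1}\operatorname{ran}Y_j$. If $h\in M$, we can take $h_1\in M$ and instead approximate $h$ from $\sum_{j\le n+1}Y_jG_j$.

Similarly, approximate $h\in\mathcal H$ by $w(T)^*h_1$. This differs from $Q^*h_1=Q^*P_{\mathcal L}h_1$ by an element of $\sum_{j\le n}\operatorname{ran}X_j^*$. Choosing $X$ with $P_{\mathcal L}h_1$ close to $\operatorname{ran}X^*$ makes $h$ close to $\sum_{j\le n+1}\operatorname{ran}X_j^*$.

Perform these three tasks in turn, for dense sequences of vectors, each repeated infinitely often with errors tending to zero. We obtain

$$\bigvee_j\operatorname{ran}Y_j=\bigvee_j\operatorname{ran}X_j^*=\mathcal H,\qquad\bigvee_jY_jG_j=M.$$

Set $E=\bigoplus G_j$ and $\varepsilon_j=2^{-j}/(1+\|X_j\|+\|Y_j\|)$. Define $Xh=(\varepsilon_jX_jh)_j$ and $Y((f_j)_j)=\sum\varepsilon_jY_jf_j$. Then $X$ is injective, $Y$ has dense range, $XM\subset E$ and $\overline{YE}=M$. The product $XY=\bigoplus\varepsilon_j^2w_j(S(\theta))$ is a quasiaffinity mapping $E$ densely into itself. Hence $X$ and $Y$ are quasiaffinities and $\overline{XM}=E$. ∎

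The following converse to (4.1) is a variant of the lifting of idempotents.

**Lemma 4.3.** *Let $\theta=\psi^n$, where $n\ge2$ and $\psi$ is a Blaschke factor or a singular inner function, and let $\theta(T)=0$. Suppose that for each $h\in\ker\psi^{n-1}(T)$ there is $u$ with $u\wedge\theta\equiv1$ and $uh\in\psi\mathcal H$. Then $T$ has* (F).

*Proof.* Let $\pi:\mathcal P=H^2(\mathcal E)\to\mathcal H$ be a surjective homomorphism with $\dim\mathcal E=\infty$. Put $\mathcal K=\ker\pi$ and $\mathcal N=\pi^{-1}\ker\psi^{n-1}(T)$. Both are vector-valued Hardy spaces by the Beurling–Lax–Halmos theorem. The homomorphism

$$A:\mathcal P\oplus\mathcal K\to\mathcal N,\qquad A(f,k)=\psi f+k,$$

has range $\pi^{-1}(\psi\mathcal H)$.

If $\psi$ is singular, Theorem 3.3 applies, with $B_0f=(0,\theta f)$. If $\psi$ is a Blaschke factor, then $u(T)$ is invertible whenever $u\wedge\theta\equiv1$, so $A$ is onto and Leech's theorem applies. In both cases we get homomorphisms $B_1:\mathcal N\to\mathcal P$ and $B_2:\mathcal N\to\mathcal K$ with

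$$\psi B_1f+B_2f=uf\quad(f\in\mathcal N),\qquad u\wedge\theta\equiv1.$$

Since $\psi\mathcal P\subset\mathcal N$, we can define $Rf=B_1(\psi f)$ on $\mathcal P$. Then $\psi(u-R)f=B_2(\psi f)\in\mathcal K$, so $(u-R)\mathcal P\subset\mathcal N$. Put

$$Z=uR+\psi B_1(u-R).$$

We have $u^2-Z=B_2(u-R)$. Hence $\pi Z=u^2\pi$, and in particular $Z\mathcal K\subset\mathcal K$. Also $Z\mathcal N\subset\psi\mathcal P$, because $R=\psi B_1$ on $\mathcal N$.

If $0\le j<n$ and $\psi^jg\in\mathcal K$, then $g\in\mathcal N$, so $Z(\psi^jg)\in\mathcal K\cap\psi^{j+1}\mathcal P$. It follows that $Z^n\mathcal K\subset\theta\mathcal P$. Therefore $Z^n$ induces a homomorphism $\mathcal H\to\mathcal P/\theta\mathcal P$. Its composition with the map induced by $\pi$ is $u^{2n}(T)$. ∎

**Theorem 4.4.** *For $T\sim J_\theta$, the following are equivalent.*

1. *$T$ has property* (O).
2. *Condition* (1.1) *implies $M_1\prec M_2$ whenever $M_1,M_2$ are cyclic.*
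3. *Whenever $\theta=\phi\psi$ with $\phi,\psi$ inner and $\phi h=0$, there is $u\in H^\infty$ with $u\wedge\theta\equiv1$ and $uh\in\psi\mathcal H$.*
4. *$T$ has property* (F).

*Proof.* The implication 1 ⇒ 2 is trivial.

2 ⇒ 3. Let $M_2$ be the cyclic subspace of $h$, with minimal function $\phi'\mid\phi$. Let $N=(\theta/\phi')H(\theta)\oplus0\oplus\cdots$, let $Y$ be a quasiaffinity from $J_\theta$ to $T$, and put $M_1=\overline{YN}$. Lemma 2.6 and (2.1) give

$$T|M_1\sim S(\phi')\sim T|M_2,\qquad T_{M_1^\perp}\sim S(\theta/\phi')\oplus J_\theta\sim T.$$

Thus (1.1) holds, and some $Z$ implements $M_1\prec M_2$. Apply Theorem 2.3 to $ZY:N\to M_2$. It gives $u$ coprime to $\theta$ with $uM_2\subset ZYN\subset(\theta/\phi')\mathcal H\subset\psi\mathcal H$.

3 ⇒ 4. Write $\theta=\prod\alpha_k$, where the coprime factors are the singular part of $\theta$ and powers of distinct Blaschke factors. If $\alpha_k$ is a single Blaschke factor, then $T_k$ is scalar and has (F) relative to $\alpha_k$. Otherwise $\alpha_k=\psi^n$ as in Lemma 4.3, with $n=2$ for the singular part. Since $(\theta/\psi^{n-1})\mathcal H\subset\psi\mathcal H_k$, that lemma applies to $T_k$. So in all cases some $u_k(T_k)$, with $u_k\wedge\alpha_k\equiv1$, factors through $J_{\alpha_k}$.

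The operator $\alpha_k'(T)$ maps $\mathcal H$ into $\mathcal H_k$. Also $\alpha_k'(J_{\alpha_k})$ factors through $J_\theta$, as multiplication by $\alpha_k'$ followed by the quotient map. Hence $v_k=u_k(\alpha_k')^2$ satisfies $v_k(T)=Y_kX_k$, a factorization through $J_\theta$. After rescaling, $v_k,X_k,Y_k$ have norm at most one. Since $v_k\wedge\alpha_k\equiv1$, Theorem 2.2 gives $t\in\ell^1$ such that $v=\sum t_kv_k$ is coprime to $\theta$. Write $t_k=\tau_k^2$. The column $(\tau_kX_k)$ and the row $(\tau_kY_k)$ factor $v(T)$ through a countable sum of copies of $J_\theta$, which is again $J_\theta$.

4 ⇒ 1. Let $M_1,M_2$ satisfy (1.1), and take $E_1,E_2$ from Proposition 4.2. By Theorem 2.5, applied in both directions, $E_j$ and $M_j$ have quasisimilar restrictions and quasisimilar compressions. The same theorem then gives $E_1\prec E_2$. Thus $M_1\prec E_1\prec E_2\prec M_2$. ∎

**Example 4.5.** Let $K$ be an injective contraction whose range is dense but not closed, and let $T=\begin{pmatrix}0&K\\0&0\end{pmatrix}$. The quasiaffinity $K\oplus I$ shows that $T\sim J_{z^2}$. Since $\ker T\ne\operatorname{ran}T$ and $u(T)$ is invertible when $u(0)\ne0$, condition 3 fails. So $T$ does not have (O), and the extra hypothesis in [6, Theorem 4.2] cannot simply be deleted.

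## 5. Operators of finite multiplicity

Fix a nonconstant inner function $\theta$. Let

$$D=\{f/u:f,u\in H^\infty,\ u\wedge\theta\equiv1\},$$

and let $\mathbb K$ be its field of fractions. If $\theta(T)=0$, let $\widetilde{\mathcal H}$ be the $D$-module of fractions $h/u$. It contains $\mathcal H$. For invariant $M$ we have $\widetilde M\cap\mathcal H=M$ and $\widetilde{\mathcal H/M}=\widetilde{\mathcal H}/\widetilde M$.

**Lemma 5.1.** *Let $T,T'$ have finite multiplicity and be annihilated by $\theta$.*

1. *If $T\sim\bigoplus_{n<N}S(\theta_n)$, then $\widetilde{\mathcal H}\cong\bigoplus_{n<N}D/\theta_nD$.*
2. *If $x_1,\dots,x_k$ generate the invariant subspace $M$, then $\widetilde M=\sum Dx_j$.*
3. *If $\sigma:\widetilde{\mathcal H}\to\widetilde{\mathcal H}'$ is an isomorphism, then $T\sim T'$. If moreover $\sigma\widetilde M=\widetilde M'$, then $M\prec M'$.*

*Proof.* By Theorem 2.3, quasiaffinities induce isomorphisms of the modules of fractions. Since $H^2\subset D$, the module associated with $H(\theta_n)$ is $D/\theta_nD$. This proves 1.

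For 2, use (2.2) to obtain a homomorphism $H(\theta)^{(k)}\to M$ with dense range, sending the standard generators to outer multiples of the $x_j$. Modulo its kernel it is a quasiaffinity, so it becomes surjective on fractions.

For 3, we note that every $D$-linear map $\widetilde{\mathcal H}\to\widetilde{\mathcal H}'$ has the form $X/u$, with $X$ a homomorphism. By 1 it suffices to check this for Jordan operators. There, clearing denominators gives a matrix $(a_{ij})$ over $H^\infty$ with $\theta_i'\mid a_{ij}\theta_j$ in $D$. This divisibility also holds in $H^\infty$, so the matrix defines a homomorphism. Write $\sigma=X/u$ and $\sigma^{-1}=X'/u'$. Both $X'X$ and $XX'$ are multiplication by $uu'$, so $X$ is a quasiaffinity. If $\sigma\widetilde M=\widetilde M'$, then $XM\subset M'$ and $X'M'\subset M$. Hence $\overline{XM}\supset\overline{uu'M'}=M'$. ∎

Given $f_1,\dots,f_k\in\mathbb K$, not all zero, we can multiply by a common element of $\mathbb K$ so that they become bounded functions without a common inner factor. Theorem 2.2 then gives

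$$\Big(\sum t_jf_j\Big)D=\sum f_jD\quad\text{for a dense $G_\delta$ of }t\in\mathbb C^k.\tag{5.1}$$

As in Nordgren's work on quasi-equivalence [11], this yields a Smith normal form. Indeed, for a nonzero matrix $F$ over $\mathbb K$, two applications of (5.1) give constant vectors $s,t$ such that $s^{\mathsf T}Ft$ divides every entry. Move this element to a corner, clear its row and column, and repeat.

A *lattice* is a finitely generated $D$-submodule spanning $\mathbb K^N$. For lattices $L,L'$, there is thus a basis $(e_i)$ of $L$ such that $L'=\bigoplus d_iDe_i$, with $d_i\in\mathbb K\setminus\{0\}$ and $d_{i+1}\in d_iD$. The product $d_1\cdots d_k$ generates the $D$-module spanned by the $k\times k$ minors of any matrix of generators of $L'$ in a basis of $L$. So $(d_i)$ is unique up to units, and we call it the *position* of $L'$ in $L$. It classifies the pair under $GL_N(\mathbb K)$. When $L'\subset L$, it is determined by the module $L/L'$, through the Fitting ideals.

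Part (a) of the next lemma is a lattice version of Kaplansky's transitivity theorem [8]; compare the results on cyclic subspaces in [10].

**Lemma 5.2.** *Let $L,L',P_1,P_2$ be lattices such that $P_1$ and $P_2$ have the same position in $L'$. Assume one of the following, for $j=1,2$:*

- **(a)** *$L\subset P_j$ and $P_j/L$ is cyclic;*
- **(b)** *$\theta$ is a power of a Blaschke factor $b$, and $bL\subset P_j\subset L$.*

*Then some $g\in GL_N(\mathbb K)$ preserves $L$ and $L'$ and maps $P_1$ onto $P_2$.*

*Proof.* We bring $P=P_j$ to a form depending only on its position in $L'$.

(a) Choose coordinates with $L'=D^N$ and $L=\bigoplus c_iDe_i$, where $c_{i+1}\in c_iD$. Write $P=L+Dy$. The $k\times k$ minors of $[\operatorname{diag}(c_i)\ \ y]$ generate $c_1\cdots c_{k-1}\mathfrak a_k$, where

$$\mathfrak a_k=c_kD+\sum_{i<k}(c_k/c_i)y_iD+\sum_{i\ge k}y_iD.$$

Thus $\mathfrak a_k$ depends only on the position of $P$. For complex $t_i$, consider the replacement

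$$y_k\longmapsto y_k+t_0c_k+\sum_{i<k}t_i(c_k/c_i)y_i+\sum_{i>k}t_iy_i.$$

It is the effect of an elementary matrix preserving $L$ and $L'$, followed by the addition of a vector of $L$. By (5.1), we can make the new $y_k$ generate $\mathfrak a_k$. Do this for each $k$. A diagonal matrix of units then makes the $y_k$ prescribed generators of the $\mathfrak a_k$.

(b) Now $D$ is a discrete valuation ring with residue field $\mathbb C$. Write $L=D^N$ and $L'=\bigoplus b^{\nu_i}De_i$, with $\nu_1\le\dots\le\nu_N$. Invertible upper triangular constant matrices preserve both lattices, and one of them moves $P/bL$ to a coordinate subspace. We may therefore assume that

$$P=\bigoplus_{i\in I}bDe_i\oplus\bigoplus_{i\notin I}De_i.$$

The position of $P$ determines the multiset $\{\nu_i-\mathbf 1_I(i)\}$. The number of its elements smaller than $r$ is $\#\{i:\nu_i<r\}+\#\{i\in I:\nu_i=r\}$. So $I$ is determined up to permutations of indices with equal $\nu_i$, and these preserve $L$ and $L'$. ∎

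The summands in the next proof, and in Lemma 6.2, are of a kind familiar from the theory of subgroup embeddings; see [12].

**Lemma 5.3.** *Let $\theta=b^p$, with $b$ a Blaschke factor and $p\ge3$. A submodule $W$ of $U=(D/b^pD)^m\oplus(D/bD)^n$ is determined, up to automorphisms of $U$, by the isomorphism classes of $W$ and $U/W$.*

*Proof.* Write $U=F\oplus V$, where $V=(D/bD)^n$. Split off from $V$ the subspace $W\cap V$, and also a complement of the projection of $W$ on $V$. What remains of $W$ is the graph of a surjection $\tau:W'\to V'$, with $W'\subset F$ and $V'\subset V$.

Choose a basis $(e_i)$ of $F$ such that $W'$ is generated by $x_i=b^{p-k_i}e_i$, with $0\le k_1\le\dots\le k_m\le p$. For $j<i$ and $c\in\mathbb C$, replacing $e_i$ by $e_i-cb^{k_i-k_j}e_j$ replaces $x_i$ by $x_i-cx_j$. By Gaussian elimination, we may assume that the nonzero vectors $\tau x_i$ form a basis of $V'$. Hence $(U,W)$ is a direct sum of the following pairs.

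| Module | Submodule generated by | Lengths of submodule and quotient |
|---|---|---|
| $D/b^pD$ | $b^{p-k}$, $0\le k\le p$ | $k,\ p-k$ |
| $D/b^pD\oplus D/bD$ | $(b^{p-k},1)$, $2\le k\le p-1$ | $k,\ p-k+1$ |
| $D/bD$ | $0$ or $1$ | $0,1$ or $1,0$ |

The values $k=1$ and $k=p$ are omitted from the second row because those pairs split into the others after a change of basis. All submodules and quotients in the table are cyclic.

Consider two submodules with the same invariants. Let $\xi_k,\eta_k,\zeta_0,\zeta_1$ be the differences between the multiplicities of the listed pairs, in the order of the table. Counting cyclic summands of each length in $W$ and $U/W$ gives

$$\xi_0=\xi_p=0,\qquad\xi_1+\zeta_1=\xi_{p-1}+\zeta_0=0,\qquad\xi_k+\eta_k=\xi_{k-1}+\eta_k=0\quad(2\le k\le p-1).$$

So $\xi_1=\dots=\xi_{p-1}=-\eta_k$ for every $k$. Counting summands of length $p$ in $U$ gives $0=\sum\xi_k+\sum\eta_k=\xi_1$. All the differences therefore vanish. ∎

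**Theorem 5.4.** *An operator of class $C_0$ has* (O) *if it is quasisimilar to one of the following, where $m,n$ are positive integers:*

- *$S(\alpha)\oplus S(\beta)^{(n)}$ or $S(\alpha)^{(n)}\oplus S(\beta)$, where $\beta$ is an inner divisor of $\alpha$, possibly constant;*
- *$S(b^p)^{(m)}\oplus S(b^q)^{(n)}$, where $b$ is a Blaschke factor, $p\ge2$ and $q\in\{1,p-1\}$.*

*Proof.* Take $\theta=m_T$, and let $M,M'$ satisfy (1.1). By Lemma 5.1 we can write

$$\widetilde{\mathcal H}=L_0/L_2,\qquad\widetilde M=L_1/L_2,\qquad\widetilde M'=L_1'/L_2,$$

where $L_0=D^N$ and $L_2$ is the diagonal lattice given by the model. The lattice $L_2$ has the same position in $L_1$ and in $L_1'$. The position of $L_1'$ in $L_0$ divides that of $L_1$ term by term. The products of the terms agree up to a unit, because determinants multiply along $L_2\subset L_1\subset L_0$ and $L_2\subset L_1'\subset L_0$. So these positions coincide as well.

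It suffices to find an automorphism of $\widetilde{\mathcal H}$ taking $\widetilde M$ to $\widetilde M'$. For $q=1$ and $p\ge3$, use Lemma 5.3. In the other three cases, in the order listed, put

$$(L,P)=(\beta^{-1}L_2,L_0),\qquad(\alpha L_0,L_2),\qquad(L_0,b^{-q}L_2).$$

Choose $g_0\in GL_N(\mathbb K)$ with $g_0L=L$ and $g_0L_1=L_1'$. The lattices $g_0P$ and $P$ have the same position in $L_1'$. Lemma 5.2 gives $g$ preserving $L$ and $L_1'$, with $gg_0P=P$. Then $gg_0$ preserves $L_0$ and $L_2$ and maps $L_1$ onto $L_1'$. ∎

## 6. Arbitrary Jordan models

Let $T$ be of class $C_0$, with Jordan model $J=\bigoplus S(\theta_n)$ acting on $\mathcal H_J$. Two lemmas exclude the remaining models.

**Lemma 6.1.** *If $T$ has* (O) *and $\beta=\bigwedge_n\theta_n$, then $\beta\wedge(\theta_0/\beta)\equiv1$.*

*Proof.* Suppose that $\gamma=\beta\wedge(\theta_0/\beta)$ is nonconstant. By (2.1) there is a quasiaffinity $Y$ from $S(\beta)\oplus J$ to $T$. Take $N_1=(\beta/\gamma)H(\beta)$ in the added summand, and $N_2=(\theta_0/\gamma)H(\theta_0)$ in the first summand of $J$. Put $M_j=\overline{YN_j}$. By Lemma 2.6, both restrictions are quasisimilar to $S(\gamma)$, and $T_{M_1^\perp}\sim S(\beta/\gamma)\oplus J\sim T$. So (1.1) holds.

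Let $R'=0\oplus\overline{\beta\mathcal H_J}$ and $R=\overline{\beta\mathcal H}=\overline{YR'}$. The restrictions to these spaces have model $\bigoplus S(\theta_n/\beta)$, and hence have (P). Since $N_2\subset R'$ and $N_1\not\subset R'$, Lemma 2.6 gives $M_2\subset R$ and $M_1\not\subset R$. If $Z$ implemented $M_1\prec M_2$, then $\overline{ZR}=R$, and the same lemma would give $M_1\subset Z^{-1}R=R$. This is a contradiction. ∎

**Lemma 6.2.** *Suppose that $T$ has* (P), *and that one of the following holds for a nonconstant inner function $\gamma$:*

- **(a)** *$J$ has summands $S(\alpha),S(\beta),S(\delta)$ with $\gamma\mid\delta$, $\gamma\delta\mid\beta$ and $\gamma\beta\mid\alpha$;*
- **(b)** *$J=S(\alpha)^{(m)}\oplus S(\beta)^{(n)}$ with $m,n\ge2$, $\gamma^2\mid\beta$ and $\gamma^2\beta\mid\alpha$.*

*Then $T$ does not have* (O).

*Proof.* We use three types of invariant subspaces, computing their invariants by Lemma 5.1. Let $e,f$ be the standard generators of $H(\alpha)\oplus H(\beta)$.

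First, for $\phi\mid\alpha$, let $A(\alpha,\phi)=(\alpha/\phi)H(\alpha)$. The restriction and compression are $S(\phi)$ and $S(\alpha/\phi)$.

Second, when $\gamma\mid\beta$ and $\gamma\beta\mid\alpha$, let $B(\alpha,\beta)$ be generated by $x=(\alpha/\gamma^2)e+(\beta/\gamma)f$. The restriction has model $S(\gamma^2)$, and $\gamma x=(\alpha/\gamma)e$. In terms of $e$ and $f'=f+\frac{\alpha}{\gamma\beta}e$, the quotient has relations $(\alpha/\gamma)e=(\beta/\gamma)f'=0$. So the compression is quasisimilar to $S(\alpha/\gamma)\oplus S(\beta/\gamma)$.

Third, when $\gamma^2\mid\beta$ and $\gamma^2\beta\mid\alpha$, let $C(\alpha,\beta)$ be generated by $x=(\beta/\gamma^2)(\gamma e+f)$ and $y=(\beta/\gamma)f$. We have $ax+a'y=0$ exactly when $(\alpha\gamma/\beta)\mid a$ and $\gamma\mid a'$. So the restriction is quasisimilar to $S(\alpha\gamma/\beta)\oplus S(\gamma)$. In terms of $e$ and $f'=\gamma e+f$, the quotient has relations $\beta e=(\beta/\gamma^2)f'=0$. So the compression is quasisimilar to $S(\beta)\oplus S(\beta/\gamma^2)$. Finally, $(\alpha/\beta)x=(\alpha/\gamma)e$, so this vector lies in $\gamma C(\alpha,\beta)$.

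In case (a), take

$$N_1=B(\alpha,\beta)\oplus A(\delta,\gamma),\qquad N_2=A(\alpha,\gamma)\oplus B(\beta,\delta),$$

with zero in all other summands. The inclusion $\overline{\gamma N}\subset\overline{(\alpha/\gamma)\mathcal H_J}$ holds for $N_1$. It fails for $N_2$, because $\alpha/\gamma$ annihilates $H(\beta)$.

In case (b), use two copies of each block, and take

$$N_1=B(\alpha,\beta)\oplus C(\alpha,\beta),\qquad N_2=A(\alpha,\gamma)\oplus A(\alpha,\alpha\gamma/\beta)\oplus A(\beta,\gamma^2)\oplus A(\beta,1).$$

Add all the remaining summands in full to both subspaces. The inclusion $\overline{(\alpha/\gamma)\mathcal H_J}\subset\overline{\gamma N}$ holds for $N_1$. It fails for $N_2$, because $\gamma A(\alpha,\gamma)=0$.

In each case the computations above show that $N_1,N_2$ have quasisimilar restrictions and quasisimilar compressions. Let $Y$ be a quasiaffinity from $J$ to $T$, and put $M_j=\overline{YN_j}$. By Lemma 2.6, these subspaces satisfy (1.1), and the map $N\mapsto\overline{YN}$ preserves and reflects inclusions. Thus the relevant inclusion, with $\mathcal H$ in place of $\mathcal H_J$, holds for $M_1$ but not for $M_2$. A quasiaffinity implementing $M_1\prec M_2$ would carry it from $M_1$ to $M_2$. ∎

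We can now prove the main result.

**Theorem 6.3.** *Let $T$ be an operator of class $C_0$ on a separable Hilbert space. The equivalence*

$$M_1\prec M_2\iff T|M_1\sim T|M_2\ \text{ and }\ T_{M_2^\perp}\prec^iT_{M_1^\perp}$$

*holds for all invariant subspaces $M_1,M_2$ if and only if $m_T$ is a finite or infinite product of pairwise coprime inner functions $\alpha$, for each of which $T_\alpha=T|\ker\alpha(T)$ is of one of the following kinds.*

- **(A)** *$T_\alpha\sim J_\alpha$, and $u(T_\alpha)$ factors through $J_\alpha$ by homomorphisms, for some $u\in H^\infty$ with $u\wedge\alpha\equiv1$.*
- **(B)** *$T_\alpha$ is quasisimilar to $S(\alpha)\oplus S(\beta)^{(n)}$ or $S(\alpha)^{(n)}\oplus S(\beta)$, where $1\le n<\infty$ and $\beta$ is an inner divisor of $\alpha$.*
- **(C)** *$T_\alpha\sim S(b^p)^{(m)}\oplus S(b^q)^{(n)}$, where $b$ is a Blaschke factor, $1\le m,n<\infty$, $p\ge2$ and $q\in\{1,p-1\}$.*

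*Proof.* By Theorem 2.5, the equivalence is property (O). Sufficiency follows from Theorems 4.4 and 5.4 and Lemma 2.7.

Suppose that $T$ has (O), and put $\theta_\infty=\bigwedge\theta_n$. By Lemma 6.1, the functions $\theta_\infty$ and $\theta_0/\theta_\infty$ are coprime. By Lemma 2.7, both corresponding parts have (O). The first, if nonzero, has model $J_{\theta_\infty}$, and so is of kind (A) by Theorem 4.4. The second has model $\bigoplus S(\theta_n/\theta_\infty)$. We may therefore assume that $T$ has (P).

For a zero of $\theta_0$, let $\lambda_n$ be its multiplicity as a zero of $\theta_n$. On the circle, let $\lambda_n$ be the density of the singular measure of $\theta_n$ with respect to that of $\theta_0$. At every zero, and at almost every point of the circle for the latter measure, $\lambda_0>0$ and $\lambda_n$ decreases to $0$. Call $n$ a *descent* at such a point if $\lambda_n>\lambda_{n+1}$.

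Partition the circle into countably many Borel sets according to the locations of the first three descents, or of all descents when there are fewer. These sets, together with the individual zeros, factor $\theta_0$ into pairwise coprime functions. Each corresponding part has (O) and (P), and we examine one nonzero part.

Suppose that it has at least three descents. Let $S(\alpha),S(\beta),S(\delta)$ be the blocks of its model at the first three. Then $\gamma=\delta\wedge(\beta/\delta)\wedge(\alpha/\beta)$ is nonconstant, contrary to Lemma 6.2(a).

With one descent, the part is of kind (B). With two, its model is $S(\alpha)^{(m)}\oplus S(\beta)^{(n)}$, where $m,n$ are finite and $\beta\wedge(\alpha/\beta)$ is nonconstant. If $m=1$ or $n=1$, it is of kind (B). Suppose that $m,n\ge2$. If $\alpha$ is singular, Lemma 6.2(b) applies with $\gamma=(\beta\wedge(\alpha/\beta))^{1/2}$, which is impossible. So $\alpha=b^p$ and $\beta=b^q$ for a Blaschke factor $b$. The same lemma, with $\gamma=b$, excludes $2\le q\le p-2$. The part is therefore of kind (C). ∎

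We end with the special case of matrices. The shapes that occur are reminiscent of those in Stembridge's classification of multiplicity-free products and restrictions [13].

**Corollary 6.4.** *The invariant subspaces of a nilpotent matrix are determined, up to invertible commuting matrices, by the Jordan types of the restriction and the quotient if and only if one of the following holds:*

- *all Jordan blocks have the same size;*
- *there are $m$ blocks of size $p$, $n$ blocks of size $q<p$, no others, and $\min\{m,n,q,p-q\}=1$.*

*Proof.* Rescale the matrix to be a contraction. In finite dimensions quasiaffinities are invertible, and (1.1) says that the two pairs of Jordan types agree. Apply Theorem 6.3. ∎

## References

1. H. Bercovici, *Operator theory and arithmetic in $H^\infty$*, Math. Surveys Monogr. 26, Amer. Math. Soc., 1988.
2. H. Bercovici, *The quasisimilarity orbits of invariant subspaces*, J. Funct. Anal. 95 (1991).
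3. H. Bercovici, *The unbounded commutant of an operator of class $C_0$*, arXiv:0908.2262.
4. H. Bercovici and T. Smotzer, *Quasisimilarity of invariant subspaces for uniform Jordan operators of infinite multiplicity*, J. Funct. Anal. 140 (1996).
5. H. Bercovici and A. Tannenbaum, *The invariant subspaces of a uniform Jordan operator*, J. Math. Anal. Appl. 156 (1991).
6. R. Clouâtre, *Quasiaffine orbits of invariant subspaces for uniform Jordan operators*, arXiv:1108.5480.
7. R. Clouâtre, *Quasisimilarity of invariant subspaces for $C_0$ operators with multiplicity two*, J. Operator Theory 70 (2013), 495–511.
8. I. Kaplansky, *Infinite abelian groups*, University of Michigan Press, 1954.
9. R. B. Leech, *Factorization of analytic functions and operator inequalities*, Integral Equations Operator Theory 78 (2014).
10. W. S. Li and V. Müller, *Invariant subspaces of nilpotent operators and LR-sequences*, Integral Equations Operator Theory 34 (1999).
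11. E. A. Nordgren, *On quasi-equivalence of matrices over $H^\infty$*, Acta Sci. Math. (Szeged) 34 (1973).
12. M. Schmidmeier, *From Littlewood–Richardson sequences to subgroup embeddings and back*, arXiv:0709.2920.
13. J. R. Stembridge, *Multiplicity-free products and restrictions of Weyl characters*, Represent. Theory 7 (2003), 404–439.
14. S. Treil, *The problem of ideals of $H^\infty$: beyond the exponent $3/2$*, J. Funct. Anal. 253 (2007); arXiv:math/0702806.
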